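\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{context}[thm]{Context}

\newcommand{\sH}{\mathscr H}\newcommand{\sM}{\mathscr M}
\newcommand{\sP}{\mathscr P}\newcommand{\sX}{\mathscr X}
\newcommand{\Fc}{\mathfrak c}\newcommand{\Fg}{\mathfrak g}
\newcommand{\Ft}{\mathfrak t}\newcommand{\Fl}{\mathfrak l}
\newcommand{\Fm}{\mathfrak m}\newcommand{\Fp}{\mathfrak p}
\newcommand{\Fq}{\mathfrak q}\newcommand{\Fz}{\mathfrak z}
\newcommand{\bF}{\mathbb F}\newcommand{\bG}{\mathbb G}
\newcommand{\bA}{\mathbb A}\newcommand{\bH}{\mathbb H}
\newcommand{\oql}{\overline{\mathbb Q}_\ell}
\newcommand{\IC}{\mathcal{IC}}\newcommand{\bn}{\mathbf n}
\newcommand{\wt}{\widetilde}\newcommand{\wh}{\widehat}
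\newcommand{\ab}{\mathrm{ab}}\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\title[The exact range of the Log-$p$-NAHT]{The exact range of logarithmic Non-Abelian Hodge Theory for curves in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Log-$p$-NAHT of de Cataldo and Zhang identifies logarithmic $G$-connections on a curve in characteristic $p$ with a twisted form of logarithmic $G$-Higgs bundles. It uses no parabolic data, and it holds over the complement of a divisor in an Artin--Schreier cover of the Hitchin base. We determine the exact range of this correspondence: it extends to the complement of an explicit subset of pure codimension two, and at no point of that subset are the two stacks \'etale locally isomorphic. For the semistable moduli spaces, with $G=GL_r$ or under the low height condition, the direct images of the intersection complexes are nevertheless isomorphic over the whole cover. We deduce that the de Rham and Dolbeault moduli spaces have the same filtered intersection cohomology, with no coprimality assumption.
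\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact Riemann surface, the Non Abelian Hodge Theorem (NAHT) matches flat connections with semistable Higgs bundles of degree zero. In the presence of logarithmic poles it requires filtrations at the punctures \cite{Sim}. De Cataldo and Zhang \cite{dCZ} showed that in characteristic $p$ the filtrations can be dispensed with over an open part of a suitable base. In this paper we find the largest open part over which this is possible, and we prove that the cohomological form of the correspondence holds everywhere. We begin with some context.

\smallskip
$p$-NAHT. Let $C$ be a smooth projective connected curve of genus $g\ge2$ over an algebraically closed field $k$ of characteristic $p$, and let $C'$ be its Frobenius twist. The stack of connections on $C$ is the twist of the stack of Higgs bundles on $C'$ by a torsor under a Picard stack over the Hitchin base \cite{Gro,CZ}. Semistable versions are proved in \cite{dCGZ,HZss}.

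\smallskip
Log-$p$-NAHT. Fix a reduced divisor $D>0$ on $C$ and a reductive group $G$. Let $\Fc=\Ft/\!/W$, and let $A$ be the Hitchin base for $\omega_{C'}(D')$. The map $AS(X)=X^{[p]}-X$ sends the residue of a connection to that of its $p$-curvature. Hence the stack $\sM_{dR}$ of log-connections lies over
\[
\Fc A=\{(a,s)\in A\times\Fc^D:\ a(q')=AS(s_q)\text{ for all }q\in D\}.
\]
Let $\wt\sM_{Dol}$ and $\wt\sP$ be the pullbacks to $\Fc A$ of the stack of log-Higgs bundles on $C'$ and of its Picard stack. Extending work of Shen \cite{Sh24}, de Cataldo and Zhang construct a $\wt\sP$-pseudo-torsor $\sH$ and a morphism
\[
\bn:\sH\times^{\wt\sP}\wt\sM_{Dol}\to\sM_{dR},
\]
which is an isomorphism over the image $\Fc A_{im}$ of $\sH$ \cite[Thm.~1.1]{dCZ}. Call $b\in\Ft$, or its image in $\Fc$, \emph{resonant} if some root takes a value in $\bF_p^\times$ on $b$. The complement of $\Fc A_{im}$ is the divisor where some $s_q$ is resonant (Lemma~\ref{lem:nr}).

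\smallskip
Parabolic and parahoric Log-$p$-NAHT. Resonant residues have so far been treated by changing the Dolbeault side. Li and Sun \cite{LS} use parahoric Higgs bundles, Barz \cite{Barz} uses Higgs bundles on a root stack, and Shen \cite{Sh26} matches semistable parabolic objects for $GL_r$ with prescribed eigenvalues and weights.

\smallskip
Here we keep the stack $\wt\sM_{Dol}$. Consider the pairs $(\xi,s)$, where $s\in\Fc$ is resonant and $\xi$ is a tangent vector to $\Fc$ at $AS(s)$ that lifts to $\Ft$. Let $\Sigma$ be the closure of this set, and put
\[
Z=\{(a,s)\in\Fc A:\ (j_qa,s_q)\in\Sigma\text{ for some }q\in D\},\qquad \Fc A^\flat=\Fc A\setminus Z\supset\Fc A_{im},
\]
where $j_qa$ is the $1$-jet of $a$ at $q'$. For $GL_r$, a point lies in $Z$ exactly when the spectral curve is singular at a point $(q',y)$ such that $y=b^p-b$ for two distinct roots $b$ of $s_q$. For $e\in\pi_1(G)$, let $\Fc A^e$ be the component of $\Fc A$ over which the connections of degree $e$ lie.

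Our main result is the following.

\begin{thm}[{\bf Sharp (semistable) Log-$p$-NAHT}]\label{thm:A}
Assume Context~\ref{ctx}. The closed subset $Z$ has pure codimension two {\rm(Lemma~\ref{lem:Z})}, and the following hold.

{\rm{\bf Log-$p$-NAHT} (Theorem~\ref{thm:ext}).} Over $\Fc A^\flat$ there are a $\wt\sP$-torsor $\sH^\flat$ and an equivariant isomorphism
\[
\bn^\flat:\sH^\flat\times^{\wt\sP}\wt\sM_{Dol}\xrightarrow{\ \sim\ }\sM_{dR},
\]
which restrict to $\sH$ and $\bn$ over $\Fc A_{im}$.

{\rm{\bf Semistable Log-$p$-NAHT} (Theorem~\ref{thm:ss}).} Let $d,e\in\pi_1(G)$ be arbitrary. Over $\Fc A^e\setminus Z$, away from the non-elliptic locus, which has codimension at least three, $\bn^\flat$ restricts to an isomorphism
\[
\sH^\flat(e-pd)\times^{\wt\sP(0)}\wt\sM^{ss}_{Dol}(d)\xrightarrow{\ \sim\ }\sM^{ss}_{dR}(e).
\]
Here parentheses indicate degrees, and $\sH^\flat(e-pd)$ is a $\wt\sP(0)$-torsor.

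{\rm{\bf Sharpness} (Theorem~\ref{thm:sharp}).} No point of $Z$ has an \'etale neighborhood over which $\wt\sM_{Dol}$ and $\sM_{dR}$ are isomorphic. The same is true for $\wt\sM^{ss}_{Dol}(d)$ and $\sM^{ss}_{dR}(e)$.
\end{thm}

The failure along $Z$ disappears when we pass to direct images of intersection complexes. To have moduli spaces, we assume as in \cite{dCZ} that $G=GL_r$ or that $G$ satisfies the Low Height condition (LH). We call $(d,e)$ \emph{admissible} if $G=GL_r$, or if $e-pd$ is the class of a central cocharacter. The pair $(d,pd)$ is admissible. Every $e$ belongs to an admissible pair, because under (LH) the central cocharacters have finite index prime to $p$ in $\pi_1(G)$.

\begin{thm}[{\bf Cohomological Log-$p$-NAHT over the whole base}: Theorem~\ref{thm:whole}]\label{thm:B}
Assume Context~\ref{ctx}, with $G=GL_r$ or (LH). For admissible $(d,e)$ there is an isomorphism in $D^b_c(\Fc A^e,\oql)$
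\[
h^{\Fc A}_{dR,*}\IC_{M^{ss}_{dR}(e)}\cong h^{\Fc A}_{Dol,*}\IC_{\wt M^{ss}_{Dol}(d)} .
\]
\end{thm}

\begin{thm}[{\bf The isomorphism in intersection cohomology}: Theorem~\ref{thm:ih}]\label{thm:C}
Under the same assumptions, there is an isomorphism in $D^b_c(A,\oql)$
\[
h_{dR,*}\IC_{M^{ss}_{dR}(e)}\cong h_{Dol,*}\IC_{M^{ss}_{Dol}(d)}\oplus\mathcal N,\qquad\text{with } R\Gamma(A,\mathcal N)=0 .
\]
Hence $I\!H^*(M^{ss}_{Dol}(d))\cong I\!H^*(M^{ss}_{dR}(e))$, compatibly with the perverse Leray filtrations.
\end{thm}

Theorem~\ref{thm:B} was known for $GL_r$ and $e=pd$ over an open subset of $\Fc A_{im}$ \cite[Prop.~5.14]{dCZ}. For $GL_r$, $p>r$ and $e=pd$, \cite[Thm.~1.3]{dCZ} gives an injection in intersection cohomology, and shows that it is bijective if $(pd,r)=1$; see also \cite{dCH} for the coprime case. By Theorem~\ref{thm:C} this injection is always bijective. For $GL_r$ the theorem also shows that both sides are independent of the degree, which for the Dolbeault side is proved in \cite{MS} over $\mathbb C$ and in \cite[Thm.~5.11]{dCZ} for $p>r$.

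For the semistable stacks, we do not decide whether there is a local isomorphism at the non-elliptic points outside $Z$.

\subsection{Notation}

\subsubsection{Algebraic Geometry}
We follow the notation of \cite{dCZ}, omitting $C$ and $D$ from the names of the moduli. We write $Fr:C\to C'$ for the relative Frobenius and $\Omega=\omega_{C'}(D')$. At each $q\in D$ we fix a uniformizer $t$, and the uniformizer $z$ at $q'$ with $Fr^*z=t^p$. We trivialize log-forms by $dt/t$ and $dz/z$. Quotients $X/G$ are stacks. Direct images are derived, $\ell\ne p$, and $\IC$ is normalized to be $\oql$ in degree zero on the smooth locus.

\subsubsection{Group Theory}
The group $G$ is connected reductive, with maximal torus $T$, Weyl group $W$ and Coxeter number $h(G)$. Condition (LH) is $p>2h(G)-2$; it implies $p\nmid|W|$.

\begin{context}\label{ctx}
Either $p\nmid|W|$, or $G=GL_r$ and $(r,p,\deg D)\ne(2,2,1)$.
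\end{context}

This is assumed throughout. In the excluded case the Fuchs relation fixes the value of the root on the residue. Products of general linear groups can be treated factor by factor.

We denote characters, cocharacters and their differentials by the same letter. Let $\chi:\Fg\to\Fc$ and $\pi:\Ft\to\Fc$ be the quotient maps, $\kappa$ the Kostant section, and $J$ the regular centralizer. For a Levi subgroup $L$ we have $\chi_L:\Fl\to\Fc_L$. If $p\nmid|W|$, then $\Fl$ is the direct sum of its center and its simple factors. For $GL_r$, the \emph{factors} of $\Fl$ are its blocks. We use the following standard facts for $G$ and its Levi subgroups; see \cite{Jan,Ric,Ngo06}.
\begin{enumerate}
\item[(G1)] $\Fg$ has a nondegenerate invariant form, $\Fc$ is an affine space, and $\pi$ is finite flat. The map $\chi$ is flat with integral fibers, and $\Fg^{reg}/G\to\Fc$ is a $J$-gerbe.
\item[(G2)] The centralizer of $b\in\Ft$ is the Levi subgroup $L$ whose roots are those vanishing on $b$. Near the image of $b$ in $\Fc_L$, the map $\Fc_L\to\Fc$ is \'etale and $\Fl/L\to(\Fg/G)\times_\Fc\Fc_L$ is an isomorphism.
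\item[(G3)] For a parabolic $Q$ with Levi factor $N$, the map $\Fq/Q\to(\Fg/G)\times_\Fc\Fc_N$ is an isomorphism over $\Fg^{reg}/G$. (There it is finite and birational, with smooth target.)
\item[(G4)] The hyperplanes $\ker\alpha\subset\Ft$ of distinct positive roots are distinct. Every non-regular element of $\Fg$ lies in the closure of some $G\cdot\ker\alpha$.
\end{enumerate}

\section{Hitchin morphisms and resonant residues}

\subsection{Residues and the elliptic locus}

Let $\ab$ denote the projections of $\Ft$ and $\Fc$ to $\Fg^{\ab}=\Lie(G/G^{der})$. The group $\pi_1(G)$ has no $p$-torsion, and $\pi_1(G)/p=\Fg^{\ab}(\bF_p)$. Put
\[
V=\Big\{y\in\Ft^D:\sum_q\ab(y_q)=0\Big\},\qquad V^e=\Big\{b\in\Ft^D:\sum_q\ab(b_q)=-\bar e\Big\}.
\]
The map $AS:V^e\to V$ is a translate of the Lang isogeny of $V$. By Context~\ref{ctx}, no function $\alpha(b_q)$, with $\alpha$ a root, is constant on $V^e$. The component $\Fc A^e$ is given by the Fuchs relation $\sum_q\ab(s_q)=-\bar e$. We set $\Ft A^e=\Fc A^e\times_{\Fc^D}\Ft^D$.

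We call $a\in A$ \emph{elliptic} if it is generically regular semisimple and does not come from the Hitchin base $A_M$ of a proper Levi subgroup $M$. The maps $A_M\to A$ are finite, so these points form an open subset $A^{ell}$.

\begin{lemma}\label{lem:base}
\begin{enumerate}
\item The map $\Ft A^e\to V^e$ is an affine space bundle. On each of its fibers, the derivative of $a$ at a given $q'\in D'$ takes all values.
\item The complement of $A^{ell}$ has codimension at least three.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $A=\bigoplus_iH^0(\Omega^{d_i})$. The restriction to $D'+q'$ has cokernel $\bigoplus_iH^1(\Omega^{d_i}(-D'-q'))$. The summands with $d_i\ge2$ vanish. Those with $d_i=1$ have dimension one and express the residue theorem. This gives (1).

By Riemann--Roch, $\dim A-\dim A_M=\frac12\dim(G/M)\deg\Omega\ge3$. Next, evaluate at three general points of $C'$. This is surjective on the coordinates with $d_i\ge2$, and on all coordinates if $\deg D\ge2$. If $\deg D=1$, the discriminant contains no fiber of $\ab$. In both cases, lying in the discriminant at the three points is a condition of codimension three.
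\end{proof}

\begin{lemma}\label{lem:ell}
\begin{enumerate}
\item Over $A^{ell}$, the stacks $\sM_{dR}$ and $\sM_{Dol}$ are smooth over $k$. Their objects have no compatible reduction to a proper parabolic, and so are semistable.
\item Let $a\in A^{ell}$, $d\in\pi_1(G)$ and $q\in D$. Every $\gamma\in\Fg(k[[z]])$ with $\chi(\gamma)=a$ is the germ at $q'$ of a Higgs bundle of degree $d$ over $a$ which is regular away from $q'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A parabolic reduction would lift $a$ to some $A_M$. The obstruction space is dual to the space of sections of $\ad(E)(-D)$ killed by the connection or Higgs field. Such a section commutes with the $p$-curvature or Higgs field, so it is generically semisimple. Its invariants are constant and vanish on $D$. Hence it is zero.

(2) Trivialize $\Omega$ on an open subset not containing $q'$, and use $\kappa(a)$ there. On the remaining formal discs use $\gamma$ at $q'$ and the Kostant section elsewhere. These pieces can be glued, because torsors under a torus over $k((z))$ are trivial. Regluing by $z^\mu$, $\mu\in X_*(T)$, at a point where $a$ is regular semisimple changes the degree arbitrarily.
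\end{proof}

\subsection{The pseudo-torsor $\sH$}

Let $\tau:\Fc\to\Lie J$ be the tautological section of \cite{CZ}. An object $\eta$ of $\sH$ over $a$ is a $Fr^*J_a$-torsor with a log-connection of $p$-curvature $Fr^*\tau(a)$. For a Higgs bundle $F$ over $a$, the connection $\bn(\eta,F)$ is the twist of $(Fr^*F,\nabla^{can})$ by $\eta$. Its $p$-curvature is induced by the Higgs field. The same formula makes sense on open subsets and on formal discs. We identify $\Lie J$ with the centralizer of $\kappa$ in $\Fg$.

\begin{thm}[{\cite[Prop.~3.8, Thm.~3.12, Cor.~3.17]{dCZ}}]\label{thm:dcz}
The stack $\sH$ is a $\wt\sP$-torsor over its open image $\Fc A_{im}$, and $\bn$ is an isomorphism there. The residues $w_q$ of $\eta$ identify $\Fc A_{im}$ with the scheme of pairs $(a,(w_q))$, where $w_q\in\Lie J_{a(q')}$ and $AS(w_q)=\tau(a(q'))$. Under this identification $s_q=\chi(w_q)$.
\end{thm}

\begin{lemma}\label{lem:nr}
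For $X\in\Fg$, the element $AS(X)$ is regular if and only if $X$ is regular and $\chi(X)$ is non-resonant. The open subset $\Fc A_{im}$ is the locus where all $s_q$ are non-resonant.
\end{lemma}

\begin{proof}
Let $X=b+n$ be the Jordan decomposition, with $b\in\Ft$. Let $L\subset M$ be the centralizers of $b$ and $AS(b)$. They are equal if and only if $b$ is non-resonant. Now $AS(X)$ is regular if and only if $AS(n)\in\Fl$ is regular nilpotent in $\Fm$. This forces $L=M$. It is then equivalent to the regularity of $n$, since $n^{[p]}$ has no simple root components. The last assertion follows from Theorem~\ref{thm:dcz}.
\end{proof}

For non-resonant $s$, the element $\kappa(s)$ centralizes the regular element $AS(\kappa(s))$. It thus defines $w(s)\in\Lie J_{AS(s)}$, algebraically in $s$. An object of $\sH$ over $(a,s)$ has residues $w(s_q)$.

\subsection{The locus $Z$}

For a root $\alpha$, let $\Sigma_\alpha\subset T\Fc\times_\Fc\Ft$ be the closure of the irreducible set $\{(d\pi_u(v),u):u\in\ker\alpha,\ v\in\Ft\}$. Since $AS:\Ft\to\Ft$ is \'etale and $\pi$ is finite,
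\begin{equation}\label{eq:sigma}
(\xi,\pi(b))\in\Sigma\iff(\xi,AS(b))\in\Sigma_\alpha\ \text{ for some $\alpha$ with }\alpha(b)\in\bF_p^\times .
\end{equation}

\begin{lemma}\label{lem:Z}
The subset $Z$ has pure codimension two. For $GL_r$ it has the description given in the introduction. If $p\nmid|W|$, then at a general point $(a,s)$ of a component of $Z$ there is a $q$ with the following properties: $s_q=\pi(b)$ with $b$ regular, $y=AS(b)$ lies on exactly one root hyperplane, and $j_qa\in d\pi_y(\Ft)$.
\end{lemma}

\begin{proof}
Let $p\nmid|W|$, and let $\Fz$ be the center of $\Fg$. At a general point of $\ker\alpha$ the map $d\pi$ has corank one, so $\Sigma_\alpha$ has codimension two. It is invariant under translation by $T\Fz$. By Lemma~\ref{lem:base}, the map
\[
\Ft A^e\to(T\Fc\times_\Fc\Ft)/T\Fz,\qquad(a,b)\mapsto(j_qa,AS(b_q)),
\]
is smooth. The assertions follow from \eqref{eq:sigma}, since $\Ft A^e\to\Fc A^e$ is finite.

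Let $G=GL_r$. A point of $T\Fc$ is a polynomial $P_0(Y)+zP_1(Y)$, with $P_0$ monic of degree $r$ and $\deg P_1<r$. For $u$ general with $u_i=u_j$, the image of $d\pi_u$ is $\{P_1:P_1(u_i)=0\}$. So $\Sigma_\alpha$ is defined by $u_i=u_j$ and $P_1(u_i)=0$. Given $u_i=u_j$, the second equation says that the spectral curve is singular at $(0,u_i)$. By Lemma~\ref{lem:base}, $Z\cap\Fc A^e$ is the image of a finite union of affine subbundles of corank one in $\Ft A^e$, lying over the hyperplanes $b_{q,i}-b_{q,j}=c$ of $V^e$, $c\in\bF_p^\times$.
\end{proof}

\section{The sharp Log-$p$-Non-Abelian Hodge Theorem}

\subsection{Normal forms in families}

Fix $q\in D$. Let $\mathsf R$ be the stack whose points over a $k$-algebra $R$ are the log-$G$-connections on $\operatorname{Spec}R[[t]]$. It is the quotient of the space of operators $t\partial_t+X$, $X\in\Fg(R[[t]])$, by $G(R[[t]])$. The invariants of the $p$-curvature and of the residue give a map
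\[
\mathsf R\to\mathsf B:=\Fc[[z]]\times_{\Fc,AS}\Fc ,
\]
where $\Fc[[z]]$ is the arc scheme.

Let $b\in\Ft$, and let $L\subset M$ be the centralizers of $b$ and $AS(b)$. Let $\lambda\in X_*(T)$ be such that $b-\lambda$ is central in $\Fm$. Put
\begin{align*}
\mathsf P_\lambda(R)&=M(R((z)))\cap t^\lambda M(R[[t]])t^{-\lambda},\\
\Fp_\lambda(R)&=\Fm(R((z)))\cap\Ad(t^\lambda)\Fm(R[[t]]).
\end{align*}
Conjugating by $t^{-\lambda}$ and setting $t=0$ gives surjections $\mathsf P_\lambda\to L$ and $\Fp_\lambda\to\Fl$, because $L$ is the centralizer of $\lambda(\mu_p)$ in $M$. We write the second one as $\gamma\mapsto\bar\gamma$. Set
\[
\nabla^\lambda_\gamma=t^{-\lambda}(t\partial_t+\gamma)t^\lambda=t\partial_t+\lambda+\Ad(t^{-\lambda})\gamma .
\]
This connection has residue $\lambda+\bar\gamma$. Since $t\partial_t$ kills $R((z))$, its $p$-curvature is $\Ad(t^{-\lambda})AS(\gamma)$, and its formation is $\mathsf P_\lambda$-equivariant.

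The next proposition is a version in families of the local correspondence of Li and Sun \cite[\S4]{LS}.

\begin{prop}\label{prop:nf}
The morphism $\Fp_\lambda/\mathsf P_\lambda\to\mathsf R\times_\Fc\Fc_L$ given by $\gamma\mapsto(\nabla^\lambda_\gamma,\chi_L(\lambda+\bar\gamma))$ is an isomorphism over a neighborhood of the image of $b$ in $\Fc_L$.
\end{prop}

\begin{proof}
For $n\in\mathbb Z$, let $\Fg_n\subset\Fm$ be the $(-n)$-eigenspace of $\ad b$, and let $\Fg_n'$ be the sum of its other eigenspaces in $\Fg$. Both are $L$-stable and depend only on $n$ modulo $p$. The operators $\nabla^\lambda_\gamma$ are exactly the $t\partial_t+\sum_{n\ge0}X_nt^n$ with $X_n\in\Fg_n$. Call these \emph{normal}.

Choose a neighborhood over which (G2) applies, and over which $n+\ad X_0$ is invertible on $\Fg'_n$ for all $n$ and $X_0\in\Fl$. By (G2), we may work with operators that have $X_0\in\Fl$, and with gauge transformations whose constant term is in $L$.

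A gauge transformation congruent to $1+t^nY$ modulo $t^{n+1}$, with $n\ge1$, fixes $X_0,\dots,X_{n-1}$ and subtracts $(n+\ad X_0)Y$ from $X_n$. So a convergent product of such transformations makes any operator normal.

Suppose $g$ carries one normal operator to another. We show that $g$ lies in the $t$-adically closed subgroup $t^{-\lambda}\mathsf P_\lambda t^\lambda$. This subgroup contains $L$. For $Y\in\Fg_n\otimes R$ it also contains an element congruent to $1+t^nY$, namely a product of elements of $T$ and of root subgroups. By induction we may therefore assume that $g\equiv1+t^nY$ with $Y\in\Fg_n'\otimes R$. Then $(n+\ad X_0)Y$ lies in $\Fg_n\otimes R$, so $Y=0$, and the induction continues.
\end{proof}

\subsection{Shearing}

Let $N\supset T$ be a Levi subgroup and $\lambda$ a central cocharacter of $N$. Translation by $\lambda$ acts on $\Fc_N$ and does not change $AS$. We obtain two finite flat maps
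\[
\rho,\sigma:\Fc[[z]]\times_{\Fc,AS}\Fc_N\to\mathsf B,\qquad\rho(a,\nu)=(a,\nu),\quad\sigma(a,\nu)=(a,\nu-\lambda).
\]

\begin{defn}
A \emph{chart} consists of $N,\lambda$ as above, an open subscheme $\mathsf U\subset\Fc[[z]]\times_\Fc\Fc_N$ on which $\sigma$ is non-resonant, an isomorphism $\sh:\sigma^*\mathsf R\to\rho^*\mathsf R$ over $\mathsf U$, and a functorial identification of $E$ with $\sh(E)$ over $R((t))$. We require that $E$ has regular residue if and only if $\sh(E)$ does.
\end{defn}

The non-resonant locus, with $N=G$ and $\lambda=0$, is the \emph{trivial chart}.

\begin{prop}\label{prop:shear}
Every point $(a_0,\pi(b))\in\mathsf B(k)$ with $(j_qa_0,\pi(b))\notin\Sigma$ lies in $\rho(\mathsf U)$ for some chart.
\end{prop}

\begin{proof}
Let $y=AS(b)$, and let $L\subset M$ be as above. Write $\Fm=\Fm'\oplus\Fm''$, where $\Fm'$ is the sum of the factors in which $b$ is not central. Let $\Phi'$ be the set of roots of $\Fm'$.

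\smallskip
\emph{Step 1: choice of $\lambda$.} There is a $\lambda\in X_*(T)$ such that $b-\lambda$ is central in $\Fm$, such that $|\langle\alpha,\lambda\rangle|\le p$ for $\alpha\in\Phi'$, and such that $\langle\alpha,\lambda\rangle=0$ for the roots of $\Fm''$. For $GL_r$, take entries in $[0,p)$ which vanish on the blocks of $\Fm''$. If $p\nmid|W|$, the Cartan matrix of $\Phi'$ is invertible modulo $p$, so the first condition has a solution in the coroot lattice of $\Phi'$. Take one of minimal length. Comparing it with $\lambda\pm p\alpha^\vee$ gives the bound.

Let $N\subset L$ be the centralizer of $\lambda(\bG_m)$ in $M$. The element $b-\lambda$ is non-resonant, with centralizer $M$. Apply Proposition~\ref{prop:nf} to $(b-\lambda,0)$ and to $(b,\lambda)$. Over a neighborhood $\mathsf U$ of $(a_0,b)$ on which $\sigma$ is non-resonant, we get
\begin{equation}\label{eq:two}
\sigma^*\mathsf R=(\Fp_0/\mathsf P_0)\times_{\Fc_M}\Fc_N,\qquad\rho^*\mathsf R=(\Fp_\lambda/\mathsf P_\lambda)\times_{\Fc_L}\Fc_N .
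\end{equation}

\smallskip
\emph{Step 2: a correspondence.} Put $\mathsf K=\mathsf P_0\cap\mathsf P_\lambda$ and $\mathfrak k=\Fp_0\cap\Fp_\lambda$. Let $Q\subset M$ be the parabolic with roots $\langle\alpha,\lambda\rangle\le0$, and $Q'\subset L$ the parabolic with roots $\langle\alpha,\lambda\rangle\ge0$. Both have Levi factor $N$.

The $\alpha$-component of $\Fp_\lambda$ is $z^{\lceil\langle\alpha,\lambda\rangle/p\rceil}\Fg_\alpha[[z]]$. By the bound of Step 1, $\mathfrak k$ is the preimage of $\Fq$ in $\Fp_0$, and also the preimage of $\Fq'$ in $\Fp_\lambda$. The same holds for $\mathsf K$. Indeed, the kernels of $\mathsf P_0\to M$ and $\mathsf P_\lambda\to L$ lie in the big cell, and hence in $\mathsf K$ by the same bound. Moreover, for constant $m\in M$ and $l\in L$, the elements $t^{-\lambda}mt^\lambda$ and $t^\lambda lt^{-\lambda}$ are integral exactly when $m\in Q$ and $l\in Q'$.

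Thus $\mathfrak k/\mathsf K$ maps to both stacks in \eqref{eq:two}, over $\Fc[[z]]\times_\Fc\Fc_N$. The two maps are base changes of
\[
\Fq/Q\to(\Fm/M)\times_{\Fc_M}\Fc_N\qquad\text{and}\qquad\Fq'/Q'\to(\Fl/L)\times_{\Fc_L}\Fc_N .
\]
Put $\Fl_0=\Fm$ and $\Fl_\lambda=\Fl$. Both parabolics contain $\Fm''$. So by (G3), for $\mu=0,\lambda$, the corresponding map is an isomorphism over those $\gamma\in\Fp_\mu$ for which
\begin{equation}\label{eq:reg}
\text{the component of $\bar\gamma$ in $\Fl_\mu\cap\Fm'$ is regular in $\Fl_\mu\cap\Fm'$.}
\end{equation}

\smallskip
\emph{Step 3: after shrinking $\mathsf U$, condition \eqref{eq:reg} always holds.} Let $\Sigma'\subset T\Fc\times_\Fc\Fc_M$ be the image of $\bigcup_{\alpha\in\Phi'}\Sigma_\alpha$. It is closed.

In an irreducible component of $\Phi'$, the roots of a given length form one Weyl orbit. They span the root lattice modulo $p$: the index of their span is $1$ in type $A$, and in general its prime factors divide $|W|$. So every $\alpha\in\Phi'$ is $W_M$-conjugate to a root whose value on $b$ lies in $\bF_p^\times$. Since $W_M$ fixes $y$, the hypothesis and \eqref{eq:sigma} give $(j_qa_0,\chi_M(y))\notin\Sigma'$. Shrink $\mathsf U$ so that $(j_qa,AS(\nu))\notin\Sigma'$ for all $(a,\nu)\in\mathsf U$.

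It now suffices to show that if $\gamma\in\Fp_\mu$ violates \eqref{eq:reg}, then
\begin{equation}\label{eq:in}
\big(j_q\chi(AS(\gamma)),\,AS(\chi_M(\bar\gamma))\big)\in\Sigma' .
\end{equation}
This is a closed, $\mathsf P_\mu$-invariant condition on finitely many coefficients of $\gamma$, and $\gamma\mapsto\bar\gamma$ is a linear projection. By (G4), we may therefore assume that $\bar\gamma=u$ is a general point of $\ker\alpha$, for some root $\alpha\in\Phi'$ of $\Fl_\mu$. Then the residue $u+\mu$ of $\nabla^\mu_\gamma$ is non-resonant. By Proposition~\ref{prop:nf} for $(u+\mu,0)$, this connection is isomorphic to $t\partial_t+X$ with $X\in\Fg(k[[z]])$ and $X(0)=u+\mu$. Its $p$-curvature $AS(X)$ is an arc in the variable $z$ through $AS(u)$. So the jet in \eqref{eq:in} lies in $d\chi_{AS(u)}(\Fg)$. By $T$-invariance this space equals $d\pi_{AS(u)}(\Ft)$, which proves \eqref{eq:in}.

\smallskip
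\emph{Step 4: conclusion.} Both maps of Step 2 are now isomorphisms over $\mathsf U$. Define $\sh(\nabla^0_\gamma)=\nabla^\lambda_\gamma$ for $\gamma\in\mathfrak k$, and identify the two connections over $R((t))$ by $t^\lambda$. By (G2) and \eqref{eq:reg}, either residue is regular if and only if the $\Fm''$-component of $\gamma(0)$ is regular.
\end{proof}

\subsection{The torsor $\sH^\flat$ and the Log-$p$-NAHT}

Over a resonant point the $p$-curvature cannot be regular, by Lemma~\ref{lem:nr}. We ask instead that the residue be regular.

\begin{defn}
An object of $\sH^\flat$ over $(a,s)\in\Fc A^\flat(R)$ is a pair $(\eta,(E_q)_{q\in D})$, where:
\begin{enumerate}
\item $\eta$ is a $Fr^*J_a$-torsor on $(C\setminus D)_R$, with a connection of $p$-curvature $Fr^*\tau(a)$;
\item $E_q$ is an extension of $\bn(\eta,\kappa(a))$ from $R((t))$ to a log-connection over $R[[t]]$, whose residue is regular with invariants $s_q$.
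\end{enumerate}
The Picard stack $\wt\sP$ acts by twisting $\eta$ and the $E_q$.
\end{defn}

\begin{thm}[{\bf Log-$p$-NAHT}]\label{thm:ext}
The stack $\sH^\flat$ is a $\wt\sP$-torsor over $\Fc A^\flat$ extending $\sH$. The morphism $\bn$ extends to an equivariant isomorphism $\bn^\flat:\sH^\flat\times^{\wt\sP}\wt\sM_{Dol}\to\sM_{dR}$ over $\Fc A^\flat$.
\end{thm}

\begin{proof}
We use Beauville--Laszlo gluing for torsors under smooth affine group schemes \cite[Lem.~2.2.11]{BC}.

\smallskip
\underline{The non-resonant locus.} If $s_q$ is non-resonant, then $E_q$ has regular $p$-curvature $\Psi$, by Lemma~\ref{lem:nr}. The isomorphisms from $Fr^*\kappa(a)$ to $(E_q,\Psi)$ then form a $Fr^*J_a$-torsor on the disc. It has a log-connection, since both fields are horizontal. It is the unique extension of $\eta$ for which $\bn(\eta,\kappa(a))=E_q$. Hence $\sH^\flat=\sH$ over $\Fc A_{im}$.

\smallskip
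\underline{Local construction.} Let $x\in\Fc A^\flat(k)$. Choose a chart for $x$ at each $q$, pull the charts back to $\Fc A^\flat$ along $\rho$, and take their fiber product. We obtain a flat map of finite type $U\to\Fc A^\flat$ whose image contains $x$, and an $A$-morphism $\sigma:U\to\Fc A_{im}$. Shearing at the points of $D$ gives isomorphisms
\[
\sh:\sigma^*\sM_{dR}\xrightarrow{\sim}\sM_{dR}|_U,\qquad\sh:\sigma^*\sH\xrightarrow{\sim}\sH^\flat|_U .
\]
The second one is $(\eta,E_q)\mapsto(\eta,\sh\,E_q)$. Shearing is the identity on the punctured disc, so it commutes with the automorphisms coming from $J_a(R[[z]])$. Hence both isomorphisms are $\wt\sP$-equivariant.

It follows that $\sH^\flat$ is an fppf torsor under the smooth stack $\wt\sP$. It is therefore algebraic and smooth over $\Fc A^\flat$, and it has sections \'etale locally. By Theorem~\ref{thm:dcz}, the formula
\[
\bn^\flat(\sh\,\eta,F)=\sh\,\bn(\eta,F)
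\]
defines an equivariant isomorphism over $U$.

\smallskip
\underline{Independence of the chart.} Over $C\setminus D$ this formula gives $\bn(\eta,F)$ for every chart. We show that the extension across $q$ does not depend on the chart either. The cocycle condition can then be checked on $C\setminus D$, so $\bn^\flat$ descends. The trivial chart shows that it extends $\bn$.

Take two charts, and put $\psi=\sh_2^{-1}\sh_1$ over $\mathsf U_{12}=\mathsf U_1\times_{\mathsf B}\mathsf U_2$. Over an $R$-point of $\mathsf U_{12}$, let $\eta_1$ be a $Fr^*J_a$-connection on the disc with $p$-curvature $Fr^*\tau(a)$ and residue $w(\sigma_1)$. Since $\psi$ preserves regularity of residues, there is a unique modification $\eta_2$ of $\eta_1$ such that
\begin{equation}\label{eq:glue}
\psi\,\bn(\eta_1,\phi)=\bn(\eta_2,\phi)
\end{equation}
for $\phi=\kappa(a)$. Here equality means that the given isomorphism over $R((t))$ extends to $R[[t]]$. This is a closed condition on $\operatorname{Spec}R$, namely the vanishing of polar coefficients. We must prove \eqref{eq:glue} for every $\phi\in\Fg(R[[z]])$ with $\chi(\phi)=a$.

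The map $AS$ is \'etale on the commutative Lie algebra $\Lie J$. So $w(\sigma_1)$ lifts uniquely to $w\in(\Lie J_a)(R[[z]])$ with $AS(w)=\tau(a)$. By Cartier descent, $\eta_1$ is isomorphic to $t\partial_t+w$, \'etale locally on $R$. This last object is defined over $\mathsf U_{12}$. We may thus assume that $\phi$ is the universal element over
\[
\Fg[[z]]\times_{\Fc[[z]]}\mathsf U_{12}.
\]
This scheme is open in $(\Fg\times_\Fc Y)\times\bA^\infty$, where $Y=\Fc_{N_1}\times_\Fc\Fc_{N_2}$. By (G1), the locus where $\phi(0)$ is regular is schematically dense in it. On that locus $\phi$ is locally conjugate to $\kappa(a)$ under $G(R[[z]])$, so \eqref{eq:glue} holds by functoriality. Hence it holds everywhere.
\end{proof}

\subsection{Semistability}

Let $a\in A^{ell}$. A torsor under $J_a$ or $Fr^*J_a$ is generically trivial, because the generic fiber of the group is a torus. Twisting a Higgs bundle by it is therefore a regluing at finitely many points. The resulting change of degree does not depend on the Higgs bundle, since all Higgs fields over $a$ are conjugate over each local field. We call this change the degree of the torsor. As in Lemma~\ref{lem:ell}, $\deg:\sP_a\to\pi_1(G)$ is surjective.

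We have $\deg\bn(\eta,F)=\deg\eta+p\deg F$. Shearing is a regluing by $t^\lambda$, so it shifts degrees by a constant. Hence, over the elliptic locus, there is a function $\deg$ on $\sH^\flat$ with
\begin{equation}\label{eq:deg}
\deg\bn^\flat(\eta,F)=\deg\eta+p\deg F .
\end{equation}
These degree functions are locally constant. To see this, take $F$ in the stack of regular Higgs bundles, which is smooth over $A^{ell}$ and surjects onto it by Lemma~\ref{lem:ell}.

\begin{thm}[{\bf Semistable Log-$p$-NAHT}]\label{thm:ss}
Let $d,e\in\pi_1(G)$. Over the elliptic part of $\Fc A^e\setminus Z$, the stack $\sH^\flat(e-pd)$ is a $\wt\sP(0)$-torsor, and $\bn^\flat$ restricts to an isomorphism
\[
\sH^\flat(e-pd)\times^{\wt\sP(0)}\wt\sM^{ss}_{Dol}(d)\to\sM^{ss}_{dR}(e).
\]
\end{thm}

\begin{proof}
By \eqref{eq:deg} and the Fuchs relation, $\deg\eta\equiv e$ modulo $p$. Acting by a torsor of degree $m$ adds $pm$ to $\deg\eta$. As $m$ is arbitrary and $\pi_1(G)$ has no $p$-torsion, the first assertion follows. The second follows from Theorem~\ref{thm:ext}, \eqref{eq:deg} and Lemma~\ref{lem:ell}(1).
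\end{proof}

\subsection{Sharpness}

\begin{thm}\label{thm:sharp}
Let $U\to\Fc A$ be an \'etale map whose image meets $Z$. Then $\wt\sM_{Dol}$ and $\sM_{dR}$ are not isomorphic over $U$. Neither are $\wt\sM^{ss}_{Dol}(d)$ and $\sM^{ss}_{dR}(e)$, for any $d,e$.
\end{thm}

\begin{proof}
The image contains a general point $(a,s)$ of a component of $Z$. It is elliptic by Lemmas~\ref{lem:base} and~\ref{lem:Z}. By Lemma~\ref{lem:ell}(1), it suffices to find a singular point of $\wt\sM_{Dol}(d)$ over $(a,s)$.

We have $\wt\sM_{Dol}=\sM_{Dol}\times_{\Fc^D,AS}\Fc^D$, where $AS$ is finite flat and $\sM_{Dol}$ is smooth at the points over $a$. This fiber product has the expected dimension, so it is singular wherever the two maps to $\Fc^D$ are not transverse. By Lemma~\ref{lem:ell}(2), it suffices to find $q$ and $\gamma\in\Fg(k[[z]])$ over $a$ such that the images of $d\chi_{\gamma(0)}$ and $dAS_{s_q}$ lie in one hyperplane.

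Let $p\nmid|W|$, and take $q,b,y$ as in Lemma~\ref{lem:Z}. The centralizer of $y$ is $\Fm=\Fz(\Fm)\oplus\mathfrak{sl}_2$. The germ of $a$ lifts to an arc $(\zeta,\delta)$ in $\Fc_M=\Fz(\Fm)\times\bA^1$, where the last coordinate is $-\det$. Since $j_qa$ lifts to $\Ft$, we have $z^2\mid\delta$. Take
\[
\gamma=\zeta+\begin{pmatrix}0&z\\ \delta/z&0\end{pmatrix}.
\]
Then $\gamma(0)=y$, so $d\chi_{\gamma(0)}$ has image the hyperplane $d\pi_y(\Ft)$. So does $dAS_{s_q}$, because $AS\circ\pi=\pi\circ AS$ and $\pi$ is \'etale at $b$.

Let $G=GL_r$, and let $(q',y)$ be the singular point of the spectral curve given by Lemma~\ref{lem:Z}. Let $\gamma$ be the germ whose spectral sheaf is the ideal of that point. Consider the affine linear function $f(P)=P(y)$ on the space $\Fc$ of monic polynomials. Since $\gamma(0)-y$ has corank two, $f\circ\chi$ is critical at $\gamma(0)$. We also have
\[
f(AS(P))=\prod_{\beta^p-\beta=y}P(\beta).
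\]
Two of these factors vanish at $P=s_q$, so $f\circ AS$ is critical at $s_q$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\subsection{Relation to earlier works}

Proposition~\ref{prop:nf} describes resonant connections by parahoric Higgs fields, as in \cite{LS}; for $GL_r$ compare \cite{Barz,Sh26}. Shearing is classical, and Shen \cite[\S3]{Sh26} uses it to compare regular connections with different non-resonant residues. The additional point in Proposition~\ref{prop:shear} is that, away from $\Sigma$, the parahoric structure is determined by the point of the base.

\section{Cohomological consequences}

In this section $G=GL_r$ or $G$ satisfies (LH). We resolve the moduli spaces by adding flags, as in global Springer theory \cite{Yun}, and we use that the resolution is smooth over the space of residues. Deformations of this kind are used in Nakajima's appendix to \cite{CBV} and in \cite{HLRV}. They replace here the support theorems of \cite{CL,MS}, on which the argument of \cite{dCZ} rests.

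\subsection{Flags and generic residues}

For each simple root $\alpha_i$, fix a character $\varpi_i$ of $T$ which is orthogonal to the other simple coroots and has $\langle\varpi_i,\alpha_i^\vee\rangle$ prime to $p$. Call $y\in V$ \emph{generic} if
\[
\alpha(y_q)\ne0,\qquad\sum_q\varpi_i(w_qy_q)\ne0
\]
for all $\alpha,q,i$ and $(w_q)\in W^D$. None of these linear forms is zero on $V$. A point of $V^e$ is generic if its image under $AS$ is. In both spaces the non-generic points form a finite union of affine hyperplanes. Let $A^{gen}\subset A$ be the locus with generic residues. If $a$ lifts to the maximal Levi subgroup omitting $\alpha_i$, then the residues of the log-form $\varpi_i(a)$ sum to zero. Hence $A^{gen}\subset A^{ell}$.

Let $(\sX,V_\sX)$ be $(\sM^{ss}_{dR}(e),V^e)$ or $(\sM^{ss}_{Dol}(d),V)$. The stack $\sX$ is smooth and of finite type, and it has a quasi-projective adequate moduli space $X$ which is proper over $A$. See \cite{Lan14,Lan21} and \cite[Prop.~5.6]{dCH} for $GL_r$, and \cite{HZ} under (LH). Write $\sX=Y/\Gamma$, where $\Gamma$ is a general linear group and $Y$ is a smooth scheme, affine over $X$.

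Let $\wh\sX$ be the stack of objects of $\sX$ together with a Borel reduction at each puncture whose Lie algebra contains the residue. It is projective and surjective over $\sX$, and it maps to $V_\sX$. Let $S$ be the connected center of $G$, with Lie algebra $\Fz$. Call an object of $\sX$ or $\wh\sX$ \emph{simple} if its automorphism group has dimension $\dim S$.

\begin{lemma}\label{lem:simple}
\begin{enumerate}
\item The map $\wh\sX\to V_\sX$ is smooth at simple objects.
\item The objects of $\sX$ over $A^{gen}$ are simple and closed, and they are dense in $\sX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first show that the Lie algebra of the automorphism group is $\Fz$. For $GL_r$ this is clear, since the group is smooth. Under (LH), a larger restricted Lie algebra would contain a non-central element $v$ which is nilpotent or satisfies $v^{[p]}=v$. In the first case the $\exp(cv)$, $c\in k$, are non-central automorphisms. In the second case $v$ is everywhere conjugate to one semisimple element. It reduces the object to a proper Levi subgroup, whose connected center acts and preserves the flags. Both cases contradict simplicity.

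Let $\ad_{\mathfrak b}E$ and $\ad_{\mathfrak u}E$ be the sheaves of sections of $\ad E$ whose values at the punctures lie in the Borel subalgebras and in their nilradicals. Deformations over $V_\sX$ are governed by the complex $\ad_{\mathfrak b}E\to\ad_{\mathfrak u}E\otimes\omega(D)$. It is self-dual, so $\bH^2=\Fz^*$, and this space maps isomorphically to $H^1(\omega)\otimes\Fg^{\ab}$. The obstruction is thus the one for the induced $G/G^{der}$-object with prescribed residues. It vanishes by the equation defining $V_\sX$.

(2) A closed orbit in $Y$ is affine, so the reduced identity component of its stabilizer is reductive. A closed object that is not simple therefore has a non-central cocharacter of automorphisms, and hence a reduction to a proper Levi subgroup. This cannot happen over $A^{ell}$. Since stabilizer dimensions increase strictly under specialization, all objects over $A^{ell}$ are simple and closed.

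By (1), every simple object is a limit of objects over $A^{gen}$. It remains to prove that simple objects are dense, and for this we may assume $k$ uncountable.

Let $x\in Y$ be non-simple. There is a cocharacter $\mu$ of $\Gamma$ such that $x_0=\lim_{c\to0}\mu(c)x$ exists and $\mu$ acts on the object $x_0$ through a cocharacter not in $S$. If the orbit of $x$ is closed, take $x_0=x$. Otherwise use the Hilbert--Mumford criterion to reach another orbit. In that case $\mu$ cannot act through $S$: the tangent complex at $x_0$ would have weight zero, and the points flowing to $x_0$ would all lie in its orbit.

Let $Y^+$ be the Bia\l ynicki-Birula stratum of $\mu$ through $x_0$. It has dimension $\dim(T_{x_0}Y)_{\ge0}$, where subscripts denote $\mu$-weights, and it is stable under the parabolic of $\mu$. So $\Gamma\cdot Y^+$ has codimension at least
\[
\dim(T_{x_0}Y)_{<0}-\dim(\Lie\Gamma)_{<0}=\dim\bH^1_{<0}-\dim\bH^0_{<0}\ge\operatorname{rk}(\ad E)_{<0}\cdot\deg\Omega>0 .
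\]
Here $\bH^i$ is the hypercohomology of $\ad E\to\ad E\otimes\omega(D)$ at $x_0$, and we used Riemann--Roch. There are only countably many subsets $\Gamma\cdot Y^+$, so they cannot cover an open subset of $Y$.
\end{proof}

Put $X^\Ft=X\times_{\Fc^D}\Ft^D$. It is finite flat over $X$, and it is a $W^D$-torsor over the dense open subset of $X$ above $A^{gen}$.

\begin{prop}\label{prop:res}
There is an open substack $\wh\sX^s\subset\wh\sX$ of simple objects, with an adequate moduli space $\wh X$, such that $\wh X\to X^\Ft$ is projective and birational. In the Dolbeault case it is stable under scaling of the Higgs field.
\end{prop}

\begin{proof}
Choose elements $\theta_q$ of the root lattice which define ample line bundles on the flag variety and satisfy
\[
\sum_q\langle\theta_q,w_q\omega^\vee\rangle\ne0
\]
for every fundamental coweight $\omega^\vee$ and every $(w_q)\in W^D$. They give a line bundle $\mathcal L$ on $\wh\sX$ which is ample relative to $\sX$. Let $\wh\sX^s$ be its GIT semistable locus relative to $X$. The quotient $\wh X$ is projective over $X$. Scaling preserves $\mathcal L$, and hence $\wh\sX^s$.

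Suppose a closed point of $\wh\sX^s$ is not simple. As above, it has a non-central cocharacter of automorphisms. The connected center of the corresponding Levi subgroup acts on the object and preserves the flags. This center contains a conjugate of a multiple of some $\omega^\vee$. By the choice of the $\theta_q$, that cocharacter acts non-trivially on the fiber of $\mathcal L$, which contradicts semistability. So the closed points, and hence all points, of $\wh\sX^s$ are simple.

Over $A^{gen}$, a cocharacter of $\Gamma$ with a limit in $Y$ acts on the limit through $S$, by Lemma~\ref{lem:simple}(2). It then has weight zero on $\mathcal L$. So over $A^{gen}$ we have $\wh\sX^s=\wh\sX=\sX\times_{\Fc^D}\Ft^D$, and $\wh X=X^\Ft$ by flat base change. This locus is dense in both spaces by Lemma~\ref{lem:simple}.
\end{proof}

\subsection{Supports}

Let $K$ be a complex on a scheme over $V_\sX$. For an affine hyperplane $H\subset V_\sX$, let $i$ be the inclusion of its preimage. The class of $H$ gives a Gysin map
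\[
i^*K(-1)[-2]\to i^!K .
\]
Call $K$ \emph{transverse} if this map is an isomorphism for every $H$. Transversality passes to direct summands and to proper direct images. A bounded transverse complex supported over a hyperplane satisfies $K(-1)[-2]\cong K$, so it is zero.

The rigidification of $\wh\sX^s$ by $S$ has finite stabilizers and an adequate moduli space. So it has finite inertia, and $\wh X$ is its coarse space \cite[Thm.~8.3.2]{Alp}. The map to the coarse space is proper, and the derived direct image of $\oql$ is $\oql$ \cite[\S5]{Ols}. The same holds over each hyperplane. Since the stack is smooth over $V_\sX$ by Lemma~\ref{lem:simple}, we conclude that
\begin{equation}\label{eq:tr}
\IC_{\wh X}=\oql,\quad\text{and this complex is transverse.}
\end{equation}

\begin{prop}\label{prop:supp}
On $\Fc A^e$, the support of every simple summand of $h^{\Fc A}_{dR,*}\IC_{M^{ss}_{dR}(e)}$ and of $h^{\Fc A}_{Dol,*}\IC_{\wt M^{ss}_{Dol}(d)}$ meets the preimage of $A^{gen}$.
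\end{prop}

\begin{proof}
In the de Rham case, consider the proper map $\wh h:\wh X\to\Ft A^e$. By \eqref{eq:tr} and the Decomposition Theorem \cite{BBDG}, $\wh h_*\oql$ is a sum of shifted simple perverse sheaves, each of them transverse. None is supported over a hyperplane, so each support meets the generic locus. This remains true after the finite push-forward to $\Fc A^e$. Finally, $\IC_X$ is a summand of the direct image of $\IC_{\wh X}$, since $\wh X\to X$ is proper, surjective and generically finite.

In the Dolbeault case, apply the same argument to $\wh X\times_VV^e$, which is finite \'etale over $\wh X$. It is again the coarse space of a stack smooth over $V^e$.
\end{proof}

\subsection{The whole base}

\begin{thm}\label{thm:whole}
For admissible $(d,e)$, the two complexes of Proposition~\ref{prop:supp} are isomorphic.
\end{thm}

\begin{proof}
Let $U\subset\Fc A^e$ be the preimage of $A^{gen}$. It is elliptic and non-resonant. By the Decomposition Theorem and Proposition~\ref{prop:supp}, each complex is the sum of the shifted intermediate extensions of its perverse cohomology sheaves on $U$. So it suffices to compare these sheaves.

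Suppose that $\sH(e-pd)|_U$ contains an open substack $\mathscr K$ whose fibers over $U$ are non-empty and connected. By Theorem~\ref{thm:ss}, the two semistable stacks become isomorphic after the smooth base change $\mathscr K\to U$. So do their moduli spaces, and hence the perverse cohomology sheaves in question. Pullback along a smooth map with non-empty connected fibers is fully faithful on perverse sheaves \cite[Prop.~4.2.5]{BBDG}, so the isomorphisms descend to $U$. This is the homotopy argument of \cite[Lem.~3.2.3]{LN}, as used in \cite[Thm.~5.1]{dCGZ} and \cite[Prop.~5.14]{dCZ}. It remains to find $\mathscr K$.

For $GL_r$ the spectral curves over $U$ are integral. So $\wt\sP(0)$ has connected fibers, and we take $\mathscr K=\sH(e-pd)$.

Under (LH), twist by the log-connection $(\mathcal O_C(q),\mathrm d)$ through a central cocharacter. This shifts $e$ by that cocharacter and covers an automorphism of $\Fc A$ over $A$. We may therefore assume $e=pd$. Let $\sP_{p,a}$ be the stack of $Fr^*J_a$-torsors. Take $\mathscr K=\sH^o$, the open substack where the underlying torsor lies in the neutral component of $\sP_{p,a}$. It is a pseudo-torsor under the neutral component of $\wt\sP$ \cite[Prop.~3.22]{dCZ}. We show that its fiber over each $(a,s)\in U$ is non-empty.

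Let $W_a\subset W$ be the monodromy group of the cameral cover. Regluing by $t^\mu$ at a regular semisimple point gives a surjection from the coinvariants $X_*(T)_{W_a}$ onto $\pi_0(\sP_{p,a})$ \cite[\S6]{Ngo06}. Since $a$ is elliptic, $W_a$ lies in no proper parabolic subgroup of $W$, so it fixes only central cocharacters. The kernel of $X_*(T)_{W_a}\to\pi_1(G)$ is therefore finite, and it is killed by $|W|$. Hence every class of degree zero in $\pi_0(\sP_{p,a})$ is the class of some $t^{p\mu}=Fr^*z^\mu$. By Theorem~\ref{thm:ss} there is an $\eta\in\sH(0)$ over $(a,s)$. Twisting it by the $J_a$-torsor given by $z^{-\mu}$, for the corresponding $\mu$, yields an object of $\sH^o$.
\end{proof}

\subsection{Intersection cohomology}

Now let $X=M^{ss}_{Dol}(d)$, and let $\mathcal L_\psi$ be a non-trivial Artin--Schreier sheaf on $\bA^1$. We use the contraction principle \cite[Lem.~6]{Bra}: if $\bG_m$ acts with positive weights on an affine space, then the cohomology of an equivariant complex equals its stalk at the origin.

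\begin{lemma}\label{lem:van}
For every non-zero linear form $\xi$ on $V$, we have $H^*(X^\Ft,\IC\otimes\xi^*\mathcal L_\psi)=0$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:res} and \eqref{eq:tr}, $\IC_{X^\Ft}$ is a summand of the direct image of $\oql$ from $\wh X$. View $\xi$ as a function on $\wh X$, of weight one for the scaling action, and put $F=\xi_*\oql$. Since $H^*(\bA^1,\mathcal L_\psi)=0$, it suffices to show that $F$ is constant.

Let $\wh X_0=\xi^{-1}(0)$. Both $\wh X$ and $\wh X_0$ are proper and equivariant over $A$, with the same reduced fiber over the origin. By contraction, $R\Gamma(\wh X,\oql)=R\Gamma(\wh X_0,\oql)$. Let $i$ and $j$ be the inclusions of $0$ and $\bG_m$ in $\bA^1$. Contraction on $\bA^1$ gives $i^*F=R\Gamma(\wh X,\oql)$. By \eqref{eq:tr}, $i^!F=R\Gamma(\wh X_0,\oql)(-1)[-2]$. Hence the Gysin map of $F$ at $0$ is an isomorphism.

Let $F'$ be the cone of the map from the constant complex $R\Gamma(\wh X,\oql)$ to $F$. Then $i^*F'=0$, and the Gysin maps give $i^!F'=0$. So $F'=j_*j^*F'$, and $i^*j_*j^*F'=0$. By equivariance, $j^*F'$ is constant, say with stalk $K$. Thus $K\otimes R\Gamma(\bG_m,\oql)=0$, and $F'=0$.
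\end{proof}

\begin{thm}\label{thm:ih}
For admissible $(d,e)$, we have $h_{dR,*}\IC_{M^{ss}_{dR}(e)}\cong h_{Dol,*}\IC_X\oplus\mathcal N$ with $R\Gamma(A,\mathcal N)=0$. This induces an isomorphism of intersection cohomology groups which respects the perverse Leray filtrations.
\end{thm}

\begin{proof}
Let $\wt X=X\times_A\Fc A^e$. By Theorem~\ref{thm:whole}, the left-hand side is the direct image of $\IC_{\wt X}$ on $A$. We have
\[
\wt X\times_{\Fc^D}\Ft^D=X^\Ft\times_VV^e .
\]
The projection $f$ of this scheme to $X^\Ft$ is $W^D$-equivariant, and it is a pullback of the Lang isogeny of $V$. Therefore
\[
f_*\IC=\IC\oplus\bigoplus_{\xi}\IC\otimes\xi^*\mathcal L_\psi ,
\]
where $\xi$ runs over the non-zero $\bF_p$-rational linear forms on $V$. The last sum is the kernel of the trace, so the splitting is $W^D$-equivariant.

Push forward to $A$ and take $W^D$-invariants. The left-hand side gives the direct image of $\IC_{\wt X}$, and the first summand gives $h_{Dol,*}\IC_X$. The rest gives a complex $\mathcal N$, which is acyclic by Lemma~\ref{lem:van}. The perverse Leray filtration is compatible with direct sums, so the last assertion follows.
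\end{proof}

\end{document}
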